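\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\Pol}{{\rm Pol}}
\newcommand{\Aff}{{\rm Aff}}
\newcommand{\Aut}{{\rm Aut}}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{step}[lemma]{Step}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\title{\sffamily\bfseries Polynomials in two variables with the same value set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f,g\in\Q[X,Y]$ have degree $\geq3$ and leading forms with non-zero discriminant, and suppose that $f(\Z^2)$ contains no infinite arithmetic progression. We give a necessary and sufficient condition for $f(\Z^2)=g(\Z^2)$. In odd degree, every such equality follows from a short list of identities.
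\end{abstract}

\section{Introduction}
Fouvry and Koymans \cite{FK1,FK2,FK3} determined when two binary forms of degree $d\geq3$ take the same values on $\Z^2$. Our purpose is to remove the hypothesis of homogeneity. For $d\geq3$, let $\Pol(d,\Q)$ be the set of $f\in\Q[X,Y]$ of degree $d$ whose leading form has non-zero discriminant. For a ring $A$, let $\Aff(2,A)$ be the group of invertible affine maps of $A^2$. We call $f$ and $g$ \emph{$A$--equivalent} if $g=f\circ\rho$ with $\rho\in\Aff(2,A)$, and we write $f\sim g$ if $f(\Z^2)=g(\Z^2)$. Clearly $\Z$--equivalence implies $f\sim g$.

Consider the maps of order three
$$R_c(X,Y):=(Y,c-X-Y).$$
The theorem of Fouvry and Koymans, whose last case is \cite[Theorem 1.4]{FK3}, reads as follows. \emph{Two forms in $\Pol(d,\Q)$ with the same value set are either $\Z$--equivalent to each other, or $\Z$--equivalent to $H$ and $H(2X,Y)$ for a form $H$ with $H\circ R_0=H$.} The lattice coverings behind it are studied further in \cite{CK}.

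For polynomials, the answer depends on the group
$$\Aut(f):=\{\gamma\in\Aff(2,\Q):f\circ\gamma=f\}.$$
It contains no non-zero translation, so it embeds in the automorphism group of the leading form. Hence it is finite, it fixes a rational point, and it is conjugate to one of the groups ${\bf C}_n$, ${\bf D}_n$ ($n=1,2,3,4,6$) of \cite[Table 1]{SX}. Its order is at most $12$.

One restriction is unavoidable, since $XP(X,Y)+Y$ has value set $\Z$ for every $P\in\Z[X,Y]$. We shall assume
$$(C):\quad f(\Z^2)\text{ contains no infinite arithmetic progression.}$$
This holds for all forms, and whenever the leading form has no rational linear factor (Remark \ref{remC}). Our first statement is that the classification of \cite{FK1,FK2,FK3} survives when the second form is replaced by a polynomial.

\begin{corollary}\label{forms}
Let $F\in\Pol(d,\Q)$ be a form and let $g\in\Pol(d',\Q)$, with $d,d'\geq3$. If $F\sim g$, then $F$ and $g$ are either $\Z$--equivalent to each other, or $\Z$--equivalent, in some order, to $H$ and $H(2X,Y)$ for a form $H$ with $H\circ R_0=H$.
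\end{corollary}

When neither polynomial is a form, new identities appear. We say that $f$ is \emph{centrally symmetric} if $\Aut(f)$ contains a map $v\mapsto v_0-v$. This never happens in odd degree.

\begin{theorem}\label{list}
Let $f_i\in\Pol(d_i,\Q)$ with $d_1,d_2\geq3$. Suppose that $f_1$ satisfies $(C)$ and is not centrally symmetric. Then $f_1\sim f_2$ if and only if $f_1$ and $f_2$ are joined by a chain of $\Z$--equivalences and of the following identities:
\begin{enumerate}
\item[(a)] $h\sim h(2X,Y)\sim h(2X+Y,Y)$, if $h(1-X,Y)=h$;
\item[(b)] $h\sim h(2X,Y)$ and $h(2X+1,Y)\sim h(2X+1,2Y)$, if $h\circ R_0=h$ or $h\circ R_2=h$;
\item[(c)] $h\sim h(3X+Y,Y)$, if $h\circ R_2=h$;
\item[(d)] $h(2X+1,Y)\sim h(2X+1,2X+3Y+1)$, if $h\circ R_2=h$ and $h(Y,X)=h$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex}
Let $h=XY(2-X-Y)$, which satisfies $(C)$. Then $h$, $h(2X,Y)$ and $h(3X+Y,Y)$ have the same value set. The discriminants of their leading forms are $1$, $2^6$ and $3^6$. So this value set belongs to at least three $\Z$--equivalence classes, which is impossible for forms.
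\end{example}

Both results rest on the following theorem, which holds in every degree and for every group.

\begin{theorem}\label{main}
Let $f_i\in\Pol(d_i,\Q)$ with $d_1,d_2\geq3$, and suppose that $f_1$ satisfies $(C)$. Then $f_1\sim f_2$ if and only if there is $\rho\in\Aff(2,\Q)$ such that
\begin{equation}\label{crit}
f_2=f_1\circ\rho\quad\text{and}\quad\bigcup_{\gamma\in\Aut(f_1)}\gamma(\Z^2)=\bigcup_{\gamma\in\Aut(f_1)}\gamma\rho(\Z^2).
\end{equation}
In that case one can take $\rho=\alpha_1\alpha_2^{-1}$, where the $\alpha_i$ are affine maps with integer coefficients whose determinants have absolute value at most $|\Aut(f_1)|$ and no prime factor other than $2$ and $3$.
\end{theorem}

In particular, the number of $\Z$--equivalence classes with the value set $f_1(\Z^2)$ is bounded by an absolute constant, and it is one if $\Aut(f_1)$ is trivial. All these classes are $\Z[1/6]$--equivalent, and Example \ref{ex} shows that both primes are needed. Since the sets in \eqref{crit} are periodic, the classes can be listed by a finite computation for each $f_1$.

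For centrally symmetric polynomials other than forms, we prove this criterion but no closed list of identities. The list (a)--(d) is not sufficient there. For instance, $(3X+1)^4+Y^4$ and $(3X+Y+1)^4+Y^4$ both have the value set $\{x^4+y^4:(x,y)\not\equiv(0,0)\bmod3\}$.

\section{From Theorem \ref{main} to Corollary \ref{forms}}
\subsection{Proof of Corollary \ref{forms}}
The group $\Aut(F)$ is linear, so it fixes $0$. By \eqref{crit} we have $g=F\circ\rho$ with $\rho(v_0)=0$ for some $v_0\in\Z^2$. Thus $v\mapsto g(v_0+v)$ is a form, and the theorem of Fouvry and Koymans applies.

\subsection{Overview of Theorem \ref{main}}
The condition \eqref{crit} clearly implies $f_1\sim f_2$. For forms, the converse comes from counting rational points on a projective surface \cite{HB2,SX,FW}. Here we must count integral points on the affine threefold $f_1(v)=f_2(w)$. The special case $P(x_1)+P(x_2)=P(x_3)+P(x_4)$ has been much studied, see \cite{W,Br}.

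In \S\ref{s3} we bound the number of integral points on threefolds of degree $\geq4$. We use the determinant method of Bombieri--Pila and Heath-Brown \cite{HB2,Bro}. The idea of comparing the auxiliary polynomials of neighbouring moduli is due to Salberger \cite{Sa}, and we organize it by means of Ramsey's theorem. In \S\ref{s4} we control the large solutions by applying the subspace theorem to monomials, in the spirit of \cite{CZ}. This proves \eqref{crit} for $d\geq4$. For cubics our count only applies to $\Q$--equivalent polynomials, so in \S\ref{s5} we obtain this equivalence from the distribution of the values modulo primes. The determinants are bounded in \S\ref{s6}, and Theorem \ref{list} is deduced in \S\ref{s7}.

\section{Integral points on threefolds}\label{s3}
Varieties are taken over $\overline\Q$, and the degree of a variety is the sum of the degrees of its components. A plane is \emph{rational} if it is defined over $\Q$. We write $|x|$ for the maximum norm. By Pila \cite{P}, an irreducible surface of degree $e$ in $\mathbb A^n$, other than a rational plane, contains
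\begin{equation}\label{pila}
O_{n,e,\varepsilon}(B^{3/2+\varepsilon})
\end{equation}
integral points with $|x|\leq B$.

\begin{prop}\label{three}
Let $\cX\subset\mathbb A^n$ be defined over $\Q$ by one polynomial of degree $\geq4$ (with $n=4$), or by two quadratic polynomials (with $n=5$). Suppose that the leading forms define a smooth surface $S\subset\mathbb P^{n-1}$. Then $\cX$ contains finitely many planes. Uniformly in the integer $k\geq1$, the dilate $k\cX$ has $O_{\cX}(B^{49/25})$ integral points with $|x|\leq B$ outside its rational planes.
\end{prop}

The projective closure $\overline{\cX}$ has $S$ as its section at infinity. So it is an irreducible threefold of degree $\deg S\geq4$, smooth along $S$. The surface $S$ contains finitely many lines.

Put $\theta:=13/20$. A line in $k\cX$ is \emph{short} if it has a direction vector $h\in\Z^n$ with $|h|\leq2B^{1-\theta}$. An irreducible quadric surface in $k\cX$ is \emph{small} if the direction space of its affine span has a non-zero integral Pl\"ucker vector of norm $\leq48B^{3-4\theta}$. An integral point of $k\cX$ with $|x|\leq B$ is \emph{ordinary} if it lies on no short line and on no small quadric.

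\subsection{Lines and quadrics}
\begin{lemma}\label{special}
The threefold $\cX$ contains finitely many planes. Outside its rational planes, $k\cX$ has $O_{\cX,\varepsilon}(B^{19/10+\varepsilon})$ integral points with $|x|\leq B$ which are not ordinary.
\end{lemma}

\begin{proof}
Let $e<\deg S$. Intersection with the hyperplane at infinity is a morphism from the Chow variety of $2$--cycles of degree $e$ on $\overline{\cX}$ to that of $1$--cycles on $S$. An infinite fibre would be a complete family of surfaces. It would fill $\overline{\cX}$, while meeting $S$ in a fixed curve, which is absurd. Hence

$(*)$ \emph{only $O(1)$ surfaces of degree $<\deg S$ in $\cX$ have a given cycle at infinity.}

\noindent In particular, there are finitely many planes. Dilations fix the points at infinity, so $(*)$ and the counts below are uniform in $k$.

For $h\in S$, the union of the lines of $k\cX$ with direction $h$ has bounded degree and lies in the tangent space at $h$, which is a $\mathbb P^3$. So it consists of $O(1)$ lines and $O(1)$ cylindrical surfaces. The cone over $S$ has $O(H^3)$ integral points with $|h|\leq H$, and a short line with primitive direction $h$ carries $O(B/|h|)$ of our points. So the short lines outside the cylinders contribute $O(B^{1+2(1-\theta)})=O(B^{17/10})$.

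The cycle at infinity of a cylinder consists of lines through $h$. By $(*)$ there are finitely many cylinders of degree $<\deg S$. For any other cylinder we have $n=4$, and the cylinder is the whole tangent section. Plane sections of a smooth surface are reduced, so $h$ lies on $\deg S$ distinct lines of $S$. This leaves finitely many $h$. Thus the cylinders are finite in number, and \eqref{pila} applies to those which are not rational planes.

If $n=4$, then $S$ contains finitely many conics \cite[Appendix]{HB2}. If $n=5$, the plane of a smooth conic of $S$ determines that conic, and belongs to a ruling of one of the five quadrics of rank $4$ containing $S$. In Pl\"ucker coordinates these rulings are ten conics, which have $O(H)$ rational points of height $\leq H$. By $(*)$, there are in both cases $O(B^{3-4\theta})=O(B^{2/5})$ small quadrics. We conclude by \eqref{pila}.
\end{proof}

\subsection{Auxiliary polynomials}
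We use the standard fact that the irreducible varieties of bounded degree in $\mathbb A^n$ have finitely many Hilbert functions, and ideals generated in bounded degree. Let $Z$ be irreducible of dimension $m$ and defined over $\Q$. An integral point $x\in Z$ is \emph{smooth modulo $p$} if some $n-m$ integral polynomials vanishing on $Z$ have a maximal Jacobian minor at $x$ which is prime to $p$.

\begin{lemma}\label{det}
Let $Z\subseteq k\cX$ be as above, with $m\geq1$ and degree $e\geq2$, and not a small quadric. There is $D=D(e)$ with the following property, for $B$ large in terms of $e$. Let $q\geq B^\theta$ be squarefree, and let $x$ be smooth modulo every $p\mid q$. Then some polynomial of degree $\leq D$, not identically zero on $Z$, vanishes at all integral $y\in Z$ with $|y|\leq B$ and $y\equiv x\bmod q$.
\end{lemma}

\begin{proof}
Let $p\mid q$. By Hensel's lemma, the points $y$ are values on $(p\Z_p)^m$ of a vector of power series over $\Z_p$. Evaluate $s$ monomials at $s$ of these points. Expanding the series, we see that the determinant $\Delta$ is divisible by $q^{a(s)}$, where $a(s)$ is the least total degree of $s$ distinct monomials in $m$ variables.

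If $Z$ is a quadric surface, then $a(4)=4$. So the exterior product of three differences $y_i-y_0$ is divisible by $q^4$, and it has norm at most $48B^3$. Since $Z$ is not small, it vanishes. The points $y$ are therefore coplanar, and $D=1$ works.

In all other cases we have $\theta e^{1/m}>1$, because $\min(2,3^{1/2},4^{1/3})>20/13$. Choose $s$ monomials forming a basis, compatible with the degree, of the polynomials of degree $\leq D$ on $Z$. As $D\to\infty$, we have $s\sim eD^m/m!$, the sum of their degrees is $\sim\frac m{m+1}sD$, and $a(s)\sim\frac m{m+1}sDe^{1/m}$. So for $D$ large, and then $B$ large, we get $|\Delta|<q^{a(s)}$. Hence every $\Delta$ is zero, and a non-trivial combination of the monomials vanishes at all $y$.
\end{proof}

\subsection{Varying the modulus}
For finite sets $\cP\subset\Z^n$ and $\Pi$ of primes, put
$$\nu_r(\cP,\Pi):=\sum_q|\cP\bmod q|,$$
where $q$ runs over the products of $r$ distinct primes of $\Pi$.

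\begin{lemma}\label{ramsey}
Given $m$ and $e$, there is an integer $j=j(m,e)\geq1$ with the following property. For $r_0\geq1$ and $r\geq r_0+j$, there is $C=C(m,e,r_0,r)$ such that
$$|\cP|\leq C\,\nu_r(\cP,\Pi)$$
whenever $B\geq C$, the set $\Pi$ consists of at least $C$ primes $\geq B^{\theta/r_0}$, and $\cP$ is a set of ordinary points on a subvariety $Z\subseteq k\cX$ of dimension $\leq m$ and degree $\leq e$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. We may assume that $Z$ is irreducible of dimension $m$ and that $\cP\neq\varnothing$. So $Z$ is not a small quadric. If $Z$ is a line or a plane, then two points of $\cP$ congruent modulo $q\geq B^\theta$ would span a short line. Hence $|\cP|=|\cP\bmod q|$ in that case. From now on $\deg Z\geq2$.

Let the ideal of $Z$ be generated in degree $\leq e'=e'(e)$. If a polynomial of degree $\leq e'$ vanishes on $\cP$ but not on $Z$, we apply the induction hypothesis. Otherwise Cramer's rule shows that this ideal is generated by integral polynomials with coefficients $B^{O_e(1)}$. The singular locus of $Z$ has bounded degree, so by induction we may assume that $\cP$ avoids it. Each $x\in\cP$ then has a non-zero Jacobian minor of size $B^{O_e(1)}$. So it is smooth modulo all but $O_e(r_0)$ primes of $\Pi$.

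Take $D$ from Lemma \ref{det} and put $s=\binom{n+D}n$. Let $I(x,q)$ be the space of polynomials of degree $\leq D$ vanishing at all $y\in\cP$ with $y\equiv x\bmod q$. Let $t>r_0+s$ be large enough for the induction hypothesis in degree $eD$. Shrink $\Pi$ to a set of large but bounded size. By Ramsey's theorem, each $x\in\cP$ has a set $\Pi_x\subseteq\Pi$ of $t$ primes such that
\begin{itemize}
\item $x$ is smooth modulo every $p\in\Pi_x$;
\item for $r_0\leq i\leq r_0+s+1$, the number $\dim I(x,q)$ is the same for all products $q$ of $i$ distinct primes of $\Pi_x$.
\end{itemize}
These dimensions lie in $[0,s]$ and do not decrease with $i$. So they agree for two consecutive values $i_x$ and $i_x+1$. If $q$ and $q'$ are products of $i_x$ primes of $\Pi_x$ which differ in one factor, we get
$$I(x,q)=I(x,{\rm lcm}(q,q'))=I(x,q').$$
Therefore $I_x:=I(x,q)$ is the same space for all products of $i_x$ primes of $\Pi_x$.

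The pair $(\Pi_x,i_x)$ takes a constant value $(\Pi',i)$ on a subset $\cP'$ with $|\cP'|\gg|\cP|$. Partition $\cP'$ into sets $\cP_I$ according to the value $I$ of $I_x$. By Lemma \ref{det}, each $\cP_I$ lies on a subvariety of $Z$ of dimension $<m$ and degree $\leq eD$. We take $j\geq s$, so that $r\geq i$. Then two points of $\cP'$ which are congruent modulo a product of $r$ primes of $\Pi'$ lie in the same $\cP_I$. By induction,
$$|\cP'|=\sum_I|\cP_I|\ll\sum_I\nu_r(\cP_I,\Pi')=\nu_r(\cP',\Pi')\leq\nu_r(\cP,\Pi).$$
All the conditions imposed on $j$ are independent of $r_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
Apply Lemma \ref{ramsey} to the set $\cP$ of all ordinary points, with $Z=k\cX$, $r_0=195j$, $r=196j$, and a bounded set of primes in $[B^{\theta/r_0},2B^{\theta/r_0}]$. The leading forms still define a surface modulo these primes, so the equations of $k\cX$ have $O(p^3)$ solutions modulo $p$. Hence $|\cP|\ll B^{3\theta r/r_0}=B^{49/25}$. Lemma \ref{special} completes the proof.
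\end{proof}

\section{Beginning of the proof of Theorem \ref{main}}\label{s4}
The leading forms of $f$ and $g$ are denoted by $F$ and $G$.

\subsection{Small solutions}
\begin{prop}\label{small}
Let $f,g\in\Pol(d,\Q)$. If $d=3$, assume that they are $\Q$--equivalent. Then, outside finitely many rational planes contained in $\{f(v)=g(w)\}$, the equation $f(v)=g(w)$ has $O(B^{2-1/250})$ integral solutions with $|v|,|w|\leq B$.
\end{prop}

\begin{proof}
The surface $F(v)=G(w)$ is smooth, so Proposition \ref{three} settles the case $d\geq4$.

Let $d=3$ and $g=f\circ\rho$. After rescaling $f$ and the variables, we may assume that $f$ has integer coefficients, and that $v=m-h$ and $\rho(w)=m+h$ with $m,h\in\Z^2$. The equation becomes
\begin{equation}\label{conic}
h\cdot\nabla f(m)+F(h)=0,\quad\text{that is,}\quad h\cdot\bigl(3\nabla f(m)+\nabla F(h)\bigr)=0.
\end{equation}
For fixed $h\neq0$ this is a conic in $m$. The discriminant $\delta(h)$ of its quadratic part is a non-zero quadratic form. Its determinant $\Delta(h)$ has leading form proportional to $\delta(h)F(h)$. So the solutions with $\delta(h)\Delta(h)=0$ lie on finitely many surfaces, to which we apply \eqref{pila}. Every other $h$ gives $O(B^\varepsilon)$ solutions, by the divisor bound for non-singular conics with non-singular quadratic part \cite[Theorem 3]{HB1}.

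Put $\kappa=1/200$ and $k=\gcd(h_1,h_2)$. Only $O(B^{2-\kappa})$ vectors $h$ have $k>B^\kappa$ or $|h|<B^{1-\kappa}$, and their contribution is acceptable. For the others, \eqref{conic} gives
\begin{equation}\label{unproj}
3\nabla f(m)+\nabla F(h)=z\,(-h_2,h_1),\qquad kz\in\Z,\quad z\ll B^{1+\kappa}.
\end{equation}
These two equations define a variety $\cX$ in the five variables $(m,h,z)$. To check that its surface at infinity is smooth, we may change variables over $\mathbb C$ so that $F=X^3+Y^3$. The leading forms are then $9m_1^2+3h_1^2+zh_2$ and $9m_2^2+3h_2^2-zh_1$. The determinant of their pencil is proportional to $\lambda\mu(\lambda^3+\mu^3)$, which has five distinct roots, as required.

Now $k\cdot(m,h,z)$ is an integral point of $k\cX$ of size $O(B^{1+2\kappa})$. The finitely many rational planes of $\cX$ project to rational planes or lines on \eqref{conic}. By Proposition \ref{three}, the other points number $O(B^{\kappa+49(1+2\kappa)/25})=O(B^{1.99})$.
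\end{proof}

A rational plane on $f(v)=g(w)$ either projects into a line of the $v$--plane, or is the graph of a rational affine map $\rho$ with $f=g\circ\rho$. Such a $\rho$ is invertible, since $F$ has non-zero discriminant. So, under the hypotheses of Proposition \ref{small},
\begin{equation}\label{trivial}
\begin{gathered}
\text{for all but $o(B^2)$ points $|v|\leq B$, every solution $|w|\leq B$ of $f(v)=g(w)$}\\
\text{is of the shape $w=\rho(v)$, with $\rho\in\Aff(2,\Q)$ and $f=g\circ\rho$.}
\end{gathered}
\end{equation}
Also $f(v)=f(w)$ has $O(B^2)$ solutions in all. By the Cauchy--Schwarz inequality, for every finite set $\mathcal V$ we have
\begin{equation}\label{cauchy}
|\{v\in\Z^2:|v|\leq B,\ f(v)\in\mathcal V\}|\ll_fB\,|\mathcal V|^{1/2}.
\end{equation}

\subsection{Large solutions}
\begin{lemma}\label{cusp}
Let $g\in\Pol(d,\Q)$ satisfy $(C)$. There is a set $\mathcal E_g$, which is the union of a finite set and of finitely many sets $\phi(\Z)$ with $\phi\in\Q[T]$ and $2\leq\deg\phi\leq d-2$, such that for $L,N\geq1$
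$$|\{w\in\Z^2:|g(w)|\leq N,\ g(w)\notin\mathcal E_g,\ |w|>LN^{1/d}\}|\ll_{g,\varepsilon}N^{2/d}/L+N^{1/d+\varepsilon}.$$
\end{lemma}

\begin{proof}
After a unimodular change of variables, $G=c\prod(X-\alpha_iY)$. By partial fractions, there are unique algebraic $\beta_i$ such that $g-c\prod\xi_i$ has degree $\leq d-2$, where $\xi_i=X-\alpha_iY-\beta_i$. Let $w=(x,y)$ with $W=|w|$ large. Let $\xi=X-\alpha Y-\beta$ be the factor of least modulus at $w$. The others are $\gg W$, so
\begin{equation}\label{xi}
\xi(w)\ll|g(w)|W^{1-d}+W^{-1}.
\end{equation}

Suppose first that $|g(w)|\leq W^{1/2}$. Then $\xi\ll W^{-1}$ and $|y|\asymp W$. Expanding in $\xi$ and $y$ gives $g(w)=y^{d-2}(c_1\xi y+c_2)+O(W^{d-3})$, with algebraic constants $c_1\neq0$ and $c_2$. Hence $c_1\xi y+c_2\ll W^{-1/2}$. The six expressions
$$1,\quad y,\quad y^2,\quad\xi,\quad\xi^2,\quad c_1\xi y+c_2$$
are independent linear forms in $(1,x,y,x^2,xy,y^2)$ with algebraic coefficients, and their product is $O(W^{-1/2})$. By Schmidt's subspace theorem \cite{Sch}, these $w$ lie on finitely many curves of degree $\leq2$. Along a branch at infinity of such a curve, $|g|$ is either bounded or $\gg W^{1/2}$. Since $g(\Z^2)$ is discrete, we conclude that $|w|\ll|g(w)|^2$ for every $w\in\Z^2$, unless $g(w)$ lies in a finite set. We put that set in $\mathcal E_g$.

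It remains to count the points with $W<|w|\leq2W$, for dyadic $W$ with $LN^{1/d}\leq W\ll N^2$. By \eqref{xi}, they satisfy $|\xi|\leq\delta$, where $\delta W\asymp NW^{2-d}+1$.

If $\alpha$ is irrational, their differences lie in the symmetric convex set $|x-\alpha y|\leq2\delta$, $|y|\leq4W$. This set contains $O(\delta W)$ integral points, unless they are collinear. In the collinear case, write them as $n(a,b)$ with $|n|\leq n_0$. Either $b=0$ and $n_0\ll\delta$, or $n_0^2|b(a-\alpha b)|\ll\delta W$ and Roth's theorem gives $n_0\ll(\delta W)^{1/2}W^\varepsilon$.

If $\alpha$ is rational, so is $\beta$, and the points with $\xi\neq0$ number $O(\delta W)$. The integral points with $\xi=0$, if any, form a progression $w_0+\Z h$. The polynomial $\phi(T)=g(w_0+Th)$ has degree $\leq d-2$, and $\deg\phi\neq1$ by $(C)$. We put $\phi(\Z)$ in $\mathcal E_g$. Summing over $W$ proves the lemma.
\end{proof}

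\begin{remark}\label{remC}
The condition $(C)$ was used only to exclude $\deg\phi=1$, and the lemma implies that $g$ has $O(N^{2/3})$ values in $[-N,N]$. So $(C)$ holds if and only if there is no line through two integral points on which $g$ has degree exactly one.
\end{remark}

Let $f\in\Pol(d',\Q)$ and $\deg\phi\geq2$. Then $\phi(T)-f$ has no root in $\Q(X,Y)$. Indeed, a root would be a polynomial, and $F$ would have a repeated factor. By the quantitative form of Hilbert's irreducibility theorem \cite[Chapter 13]{Se},
\begin{equation}\label{thin}
|\{v\in\Z^2:|v|\leq B,\ f(v)\in\mathcal E_g\}|=o(B^2).
\end{equation}

\subsection{The two coverings}
From now on $f_1\sim f_2$, so that both polynomials satisfy $(C)$.

\begin{step}\label{cover}
We have $d_1=d_2$. If $d_1\geq4$, or if $f_1$ and $f_2$ are $\Q$--equivalent, then \eqref{crit} holds.
\end{step}

\begin{proof}
Let $(f,g)$ be $(f_1,f_2)$ in either order. By \eqref{thin} and Lemma \ref{cusp}, all but $o(B^2)$ points $|v|\leq B$ have their value $f(v)$ in a set of cardinality $O(B^{2\deg f/\deg g})$. So \eqref{cauchy} gives $\deg f\geq\deg g$, and the degrees are equal.

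Let $U$ be the set of $v\in\Z^2$ such that $\rho(v)\notin\Z^2$ for each of the finitely many $\rho\in\Aff(2,\Q)$ with $f=g\circ\rho$. It is periodic. Fix $L\geq1$, and for $v\in U$ with $|v|\leq B$ write $f(v)=g(w)$. By \eqref{trivial} and \eqref{thin}, only $o(B^2)$ such $v$ have $|w|\leq LB$ or $f(v)\in\mathcal E_g$. By Lemma \ref{cusp} and \eqref{cauchy}, the others number $O(B^2L^{-1/2})+o(B^2)$. So $U$ has density zero, and is therefore empty. The two orders of $(f,g)$ give the two inclusions in \eqref{crit}.
\end{proof}

\section{The case $d=3$}\label{s5}
By Step \ref{cover}, it suffices to show that $f_1$ and $f_2$ are $\Q$--equivalent. We may assume that they have integer coefficients. Let $N_f(t,p)$ be the number of solutions of $f(v)=t$ in $\mathbb F_p^2$.

\begin{step}\label{local}
We have $N_{f_1}(t,p)=N_{f_2}(t,p)$ for all large primes $p$ and all $t$.
\end{step}

\begin{proof}
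Let $f$ be $f_1$ or $f_2$. The set $\mathcal E_f$ is finite, since $d=3$. Let $\|v\|$ be an $\Aut(f)$--invariant euclidean distance from a fixed point of $\Aut(f)$. Let $\Omega$ be the region $|f(v)|\leq N$, $\|v\|\leq LN^{1/3}$. By Lemma \ref{cusp}, all but $O(N^{2/3}/L)+o(N^{2/3})$ values of $f$ in $[-N,N]$ are taken on $\Omega\cap\Z^2$.

By \eqref{trivial}, for all but $o(N^{2/3})$ points $v\in\Omega\cap\Z^2$, the value $f(v)$ is taken exactly
$$n(v):=|\{\gamma\in\Aut(f):\gamma(v)\in\Z^2\}|$$
times on $\Omega\cap\Z^2$. The function $n$ is periodic. Let $p$ be prime to its period. We sum $1/n(v)$ over the $v$ with $f(v)\equiv t\bmod p$, using the Chinese remainder theorem. Letting $N$ and then $L$ tend to infinity, we obtain
$$|\{a\in f(\Z^2):|a|\leq N,\ a\equiv t\bmod p\}|=\bigl(C_f\,p^{-2}N_f(t,p)+o(1)\bigr)N^{2/3}.$$
Here $C_f>0$ is the mean of $1/n$ times the finite area of $\{|F|\leq1\}$. Summing over $t$ gives $C_{f_1}=C_{f_2}$, and the step follows.
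\end{proof}

\begin{prop}
Let $f,g\in\Pol(3,\Q)$ have integer coefficients. If $N_f(t,p)=N_g(t,p)$ for all large $p$ and all $t$, then $f$ and $g$ are $\Q$--equivalent.
\end{prop}

\begin{proof}
\emph{The points at infinity.} Choose $t\in\Z$ such that the projective cubics $f=t$ and $g=t$ are smooth. Then $p+1-N_f(t,p)$ is the trace of Frobenius on the sum of two $\ell$--adic representations: the rational Tate module of the Jacobian, and the permutation representation on the roots of $F$. By Chebotarev's theorem, the sums attached to $f$ and $g$ have the same character, hence the same Frobenius eigenvalues. Those of the two summands have modulus $\sqrt p$ and $1$ respectively. So the permutation characters agree. For sets with three elements, this means that
\begin{equation}\label{roots}
\text{the roots of $F$ and the roots of $G$ are isomorphic Galois sets.}
\end{equation}

\emph{Equivalence over $\overline\Q$.} Write $f=f_0\circ\varphi$ and $g=g_0\circ\psi$, with $\varphi,\psi\in\Aff(2,\overline\Q)$ and
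$$f_0=X^3+Y^3+aXY+bX+cY+e,\qquad g_0=X^3+Y^3+a'XY+b'X+c'Y+e'.$$
Put $u=\det\varphi/\det\psi$. Then $u^6={\rm disc}\,F/{\rm disc}\,G$ is a square by \eqref{roots}, so $u^3\in\Q$.

For $P\in\overline{\mathbb F}_p[X,Y]$ of degree $<3(p-1)$, let $[P]$ be the coefficient of $(XY)^{p-1}$. It equals $\sum_{v\in\mathbb F_p^2}P(v)$, and it also equals $\partial_X^{p-1}\partial_Y^{p-1}P$. Since $\partial_X^p=\partial_Y^p=0$, a linear change of variables multiplies this operator by a character, which is $\det^{p-1}$. Hence $[P\circ\varphi]=(\det\varphi)^{p-1}[P]$. Our hypothesis therefore gives, modulo every prime above a large $p$,
\begin{equation}\label{moment}
u^{p-1}[f_0^k]\equiv[g_0^k]\qquad(k<p-1).
\end{equation}
Let $w\leq6$ and $p\equiv w+1\bmod3$, and take $k=(w+2p-2)/3$. By the multinomial formula, $[f_0^k]$ is a combination of the monomials $a^ib^jc^le^m$ with $i+2j+2l+3m=w$ and $j\equiv l\bmod3$. All the coefficients are prime to $p$, and the expression is symmetric in $b$ and $c$. The monomials are
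$$\begin{array}{c|c|c|c|c}
w=0&w=1&w=3&w=4&w=6\\\hline
1&a&a^3,\ e&a^4,\ ae,\ bc&a^6,\ a^3e,\ e^2,\ a^2bc,\ b^3,\ c^3.
\end{array}$$
The case $w=0$ shows that $u^3$ is a cube modulo every large $p\equiv1\bmod3$, so it is the cube of a rational number. Multiplying $\varphi$ by a cube root of unity, which preserves the shape of $f_0$, we may assume that $u\in\Q$. Then \eqref{moment} gives successively
$$a=a',\qquad e=e',\qquad bc=b'c',\qquad b^3+c^3=b'^3+c'^3.$$
Let $\Sigma$ be generated by $(X,Y)\mapsto(Y,X)$ and $(X,Y)\mapsto(\omega X,\omega^2Y)$, where $\omega$ is a primitive cube root of unity. Our equalities say that $g_0=f_0\circ\tau$ for some $\tau\in\Sigma$.

\emph{Descent.} The set $T=\{\rho\in\Aff(2,\overline\Q):g=f\circ\rho,\ \det\rho\in\Q\}$ is thus non-empty, and it is Galois stable. It is a torsor under the group of automorphisms of $f$ over $\overline\Q$ with determinant $\pm1$. This group is conjugate to the stabilizer of $bX+cY$ in $\Sigma$. So it has order $1$, $2$ or $6$, and it acts faithfully on the roots of $F$. Hence $\rho\in T$ is rational as soon as the bijection it induces between the roots of $G$ and of $F$ is Galois equivariant.

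If $|T|=1$, its element is rational. If $|T|=6$, all bijections occur, and we use \eqref{roots}. If $|T|=2$, each of $f$ and $g$ has a unique involution of determinant $-1$. It fixes one root, which is then rational, and the elements of $T$ match these two roots. By \eqref{roots} the remaining pairs of roots are isomorphic Galois sets, so both bijections between them are equivariant.
\end{proof}

This proves \eqref{crit} in all degrees.

\section{Restricting the prime divisors of the determinants}\label{s6}
An \emph{affine lattice} is a translate of a lattice of rank two, in $\Q^2$ or in $\Q_p^2$. We move the origin to a fixed point of $\Aut(f_1)$, so that this group becomes linear. For a subgroup $K$, we write $K\Lambda$ for the union of the \emph{conjugates} $\gamma\Lambda$ with $\gamma\in K$. Then \eqref{crit} is an equality
\begin{equation}\label{KL}
K\Lambda=KM
\end{equation}
with $\Lambda$ and $M$ affine lattices in $\Q^2$. We call $K$ \emph{minimal} if no proper subgroup satisfies \eqref{KL}, even after replacing $\Lambda$ and $M$ by conjugates. Let $\Lambda_p$ be the closure of $\Lambda$ in $\Q_p^2$. A point of $\Lambda_p$ is \emph{private} if it lies in no conjugate different from $\Lambda_p$.

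\begin{lemma}\label{restrict}
Assume \eqref{KL}. Then $K'\Lambda=K'M$ in each of the following cases:
\begin{enumerate}
\item $\Lambda_p=M_p$ has a private point, and $K'$ is its stabilizer;
\item $\Lambda_p\cup M_p$ lies in a set whose distinct conjugates are disjoint, and $K'$ is the stabilizer of this set.
\end{enumerate}
\end{lemma}

\begin{proof}
Take closures in the finite adeles, where $\Lambda$ becomes $\prod_q\Lambda_q$. Compare the fibres of the two sides of \eqref{KL} above the private point, or above the given set.
\end{proof}

Let $C$ be an affine lattice in $\Q_p^2$, translate of the lattice $N$. A bar denotes the image in the affine plane $C/pN$. If $\Lambda_p\subset C$ and $\overline\Lambda$ is a line, then $\Lambda_p$ is defined in $C$ by one congruence modulo $p^i$, with primitive linear part. We call it a \emph{strip of level $i$}. It has $p$ \emph{fibres}, above the points of $\overline\Lambda$. In coordinates one checks the following facts.
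\begin{itemize}
\item If $i\geq2$, each fibre is a strip of level $i-1$ in a translate of $pN$, with the same direction.
\item A strip of level $j$ above another line meets at most one fibre of $\Lambda_p$, and covers a proportion at most $p^{-j}$ of $\Lambda_p$.
\item A different strip of the same level meets at most one fibre of $\Lambda_p$.
\end{itemize}
When $\Lambda_p$ and $M_p$ are strips, we call $\gamma M_p$ \emph{near} if $\gamma\overline M=\overline\Lambda$, and \emph{far} otherwise.

\begin{lemma}\label{five}
Let $p\geq5$ and $K\Lambda_p=KM_p$. Then $M_p$ is conjugate to $\Lambda_p$, and $\Lambda_p$ has a private point.
\end{lemma}

\begin{proof}
Assume that the measure of $M_p$ is at most that of $\Lambda_p$. It suffices to show that the conjugates $\gamma M_p\neq\Lambda_p$ do not cover $\Lambda_p$. Each covers a proportion $\leq1/p$, so we may assume that $|K|\geq p$.

Take a $K$--stable lattice $N$ with $K\Lambda_p\subseteq N$ and $K\Lambda_p\not\subseteq pN$. The group $K$ is non-abelian, or it is ${\bf C}_6$ with $p=5$. So it acts faithfully and irreducibly on $N/pN$, and it preserves a non-degenerate quadratic form $Q$. The stabilizer of a non-zero vector has order $\leq2$. So does the stabilizer of a line avoiding $0$, since it fixes a barycentre. The stabilizer of a line through $0$ is diagonalizable over $\mathbb F_p$. Its order is therefore at most $4$ if $p=5$, and at most $6$ in general, hence at most $p-1$.

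If $\Lambda_p=N\neq M_p$, then $\overline M$ is a line through $0$ with $p+1$ conjugates. This requires $p=5$ and that ${\bf D}_3$ or ${\bf D}_6/\pm1$ permutes these lines freely. It is impossible, because a reflection has eigenlines. If $\overline\Lambda$ and $\overline M$ are points, at most two conjugates of $M_p$ meet $\Lambda_p$. The orbit of a point contains no line, because a line on which $Q$ is constant passes through $0$. So we are left with two strips, of levels $i\leq j$.

\emph{The lines avoid $0$.} If $j\geq2$, the proportion covered is at most $2/p+12/p^2<1$. Let $j=1$, and note that $Q(\overline\Lambda)=Q(\overline M)$. This set is $\mathbb F_p$ exactly when the directions are isotropic. In that case the zero of $Q$ on $\overline\Lambda$ lies on no other line of isotropic direction avoiding $0$. Otherwise $\overline\Lambda$ is tangent to a conic $Q=c\neq0$, and $Q(\overline\Lambda)=\{c+\lambda t^2:t\in\mathbb F_p\}$ with $\lambda\neq0$. As $p>3$, the elements of this set have sum $c(p+1)/2$. So all the lines $\gamma\overline M$ are tangent to the same conic, and the point of contact of $\overline\Lambda$ lies on no other tangent.

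\emph{The lines pass through $0$.} The far conjugates meet only the fibre above $0$, which settles $j=1$. For $j\geq2$, apply induction on $j$ to $\Lambda_p\cap pN$ and $M_p\cap pN$. They are conjugate. So $i=j$, and some near $\gamma M_p$ shares with $\Lambda_p$ its fibre above $0$. Unless it equals $\Lambda_p$, it meets no other fibre. The remaining near conjugates, at most $p-2$ in number, cannot cover $p-1$ fibres.
\end{proof}

\begin{step}\label{away}
If $K$ is minimal, then $\Lambda_p=M_p$ is $K$--stable for every $p\geq5$.
\end{step}

This follows at once from Lemmas \ref{five} and \ref{restrict}.

To finish the proof of Theorem \ref{main}, we compose $\rho$ with an automorphism so that \eqref{KL} holds with $K$ minimal. We also arrange that $\Lambda\cap M$ has the largest density among the $\Lambda\cap\gamma M$ with $\gamma\in K$. By \eqref{KL}, its indices in $\Lambda$ and in $M$ are at most $|K|$. By Step \ref{away} they have no prime factor $\geq5$. In the original coordinates $\Lambda=\Z^2$ and $M=\rho(\Z^2)$. We take $\alpha_1$ with $\alpha_1(\Z^2)=\Lambda\cap M$, and $\alpha_2=\rho^{-1}\alpha_1$. This establishes Theorem \ref{main}.

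\section{Proof of Theorem \ref{list}}\label{s7}
\subsection{The identities}
To the affine lattice $\beta(\Z^2)$ we attach the $\Z$--equivalence class of $f_1\circ\beta$. Conjugate affine lattices give the same class.

An affine reflection of $\Z^2$ without integral fixed point is $(1-X,Y)$ in suitable coordinates. The pairs of affine lattices of index two that it exchanges are the classes of $x$, and of $x-y$, modulo $2$. So (a) is valid, and it links $M$ with $M\sqcup sM$ whenever $s$ is a reflection and this disjoint union is an affine lattice.

Let $C$ be stable under $\sigma$ of order three. In suitable coordinates $C=\Z^2$ and $\sigma=R_c$, with $c=0$ if $C$ contains the fixed point of $\sigma$, and $c=2$ otherwise. Modulo $2$, the map $R_c$ fixes $(0,0)$ and permutes the other three classes cyclically. The map $R_2$ permutes cyclically the classes modulo $\sigma-1$, which are given by $x-y\bmod3$. This proves (b) and (c), and gives their meaning:
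\begin{itemize}
\item (b) links $C$ with any union of two classes modulo $2$ which includes the fixed one. It also links one non-fixed class with the union of two.
\item (c) links $C$ with a class $C'$ modulo $\sigma-1$, when $c=2$.
\end{itemize}
Finally, let $c=2$ and let $s$ be a reflection normalizing $\langle\sigma\rangle$ and preserving $C$ and $C'$. We may take $s=(Y,X)$. Let $D$ be a union of two non-fixed classes modulo $2$ with $sD\neq D$. Then $D\cup sD$ consists of all three non-fixed classes. This proves (d), which links $D$ with $D\cap C'$.

By Theorem \ref{main}, it remains to show that \eqref{KL} implies that $\Lambda$ and $M$ are linked by conjugations and by (a)--(d). We use induction on $|K|$, so we may assume that $K$ is minimal and non-trivial. Since $-1\notin K$, it is conjugate to ${\bf D}_1$, ${\bf C}_3$ or ${\bf D}_3$. The next lemma settles the first case.

\begin{lemma}\label{two}
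Let $s$ be a reflection, and let $\Lambda$, $M$ be affine lattices in $\Q^2$ or $\Q_2^2$. Suppose that $U:=\Lambda\cup s\Lambda=M\cup sM$ and $M\neq\Lambda,s\Lambda$. Then $U$ is an affine lattice containing no fixed point of $s$. Each of $\Lambda$, $M$ equals $U$ or is disjoint from its image under $s$.
\end{lemma}

\begin{proof}
If an affine lattice is the union of two smaller ones, these are disjoint classes modulo one sublattice of index two. So if $\Lambda\subsetneq M$, then $M=\Lambda\sqcup s\Lambda$. The other inclusions between conjugates are treated alike.

If there is no such inclusion, the four sets $\Lambda\cap M$, $\Lambda\cap sM$, $s\Lambda\cap M$, $s\Lambda\cap sM$ are classes modulo one $s$--stable lattice $N$. Modulo $N$ we have $\Lambda=\{x,x+l\}$ and $M=\{x,x+m\}$, where $l$ and $m$ have order two and $l\neq m,sm$. Moreover $s$ exchanges $x+l$ and $x+m$. So it fixes $l+m$, and hence $l$ and $m$. Thus $sx=x+l+m$ and $U=x+\frac12N$.
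\end{proof}

We now identify $\Q^2$ with $\Q(\omega)$, so that $K$ is generated by multiplication by $\omega$, together with complex conjugation $s$ if $K={\bf D}_3$. By Step \ref{away}, only the primes $3$ and $2$ need study.

\subsection{Study at the prime 3}
Let $\pi=\sqrt{-3}$. A \emph{ball} is a translate of some $\pi^k\Z_3[\omega]$. Two balls which meet are nested. So after conjugating and exchanging $\Lambda$ and $M$, the smallest ball $C=a+N$ containing $\Lambda_3$ contains $M_3$. It is $K$--stable, by Lemma \ref{restrict} and minimality. In the plane $C/3N$, we call the lines of direction $\pi N$ \emph{vertical}. The other three directions are permuted cyclically by $\omega$, and $\overline\Lambda$ is the plane or a non-vertical line.

If $0\notin C$, we scale so that $C=1+\pi\Z_3[\omega]$. The norm of $1+\pi t+3u$ is $1+3(t^2+2u)$ modulo $9$. So the $K$--orbits in the plane are the three parabolas $t^2+2u={\rm const}$. A non-vertical line is tangent to one of them and meets exactly one other, and this pair determines the line up to conjugation. Its conjugates form a triangle. If $0\in C$, the vertical line through $0$ is $K$--stable and is fixed pointwise by $\omega$. The conjugates of a non-vertical line are then three concurrent lines, or the six non-vertical lines avoiding $0$.

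Hence $K\overline\Lambda=K\overline M$ leaves three possibilities:
\begin{enumerate}
\item[(i)] $\Lambda_3=M_3=C$;
\item[(ii)] $0\notin C=\Lambda_3$, and $\overline M$ is a vertical line;
\item[(iii)] after conjugation, $\overline\Lambda=\overline M$ is a non-vertical line.
\end{enumerate}

\begin{step}
In case (ii), $M$ is linked with an affine lattice for which case (i) holds.
\end{step}

\begin{proof}
The stabilizer $H$ of $\overline M$ has order $\leq2$. Two proper affine sublattices cannot cover a $3$--adic ball, so $M_3$ is the whole ball above $\overline M$. The fibres of \eqref{KL} above this ball give $K\Lambda_2=HM_2$. Let $M^+$ be obtained from $M$ by replacing $M_3$ with $C$. Then $KM^+=K\Lambda$. If $M_2$ is $\omega$--stable, then (c) links $M$ with $M^+$.

Otherwise we may take $H=\langle s\rangle$, and $M_2\cup sM_2$ is $\omega$--stable. Scale so that $M_2$ lies in $\Z_2[\omega]$ but not in $2\Z_2[\omega]$. Then $M_2$ is a strip, of level $j$ say, above a line which avoids $0$ and is not $s$--stable. With $u=2^{1-j}$, the set $M_2\cup sM_2$ fills a proportion $2u-u^2$ of the class of $1$ modulo $2$, and a proportion $u$ of the class of $\omega$. So $j=1$, and (d) links $M$ with $M^+$.
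\end{proof}

\begin{step}
In case (iii) we have $\Lambda=M$.
\end{step}

\begin{proof}
Let the levels of $\Lambda_3$ and $M_3$ be $i\leq j$. We claim that the conjugates $\gamma M_3\neq\Lambda_3$ do not cover $\Lambda_3$, unless $j=1$ and $\overline\Lambda$ has six conjugates. In particular $M_3$ is always conjugate to $\Lambda_3$. The claim is clear for $j=1$, and we use induction on $j\geq2$. There are at most two near conjugates.
\begin{itemize}
\item With six lines there is only one, and $1/3+5/9<1$.
\item With three concurrent lines, the fibres of $\Lambda_3$ and $M_3$ above the common point are conjugate, by induction. As in Lemma \ref{five}, at most one near conjugate is left to cover the other two fibres.
\item With a triangle, the fibre above the point of contact would lie in a single near conjugate. Then $i=j$, and each near conjugate meets only one fibre. So some fibre meets only far conjugates. There are at most two of these, and they cover at most two thirds of it.
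\end{itemize}

The claim is proved. As $\Lambda_3$ is not $K$--stable, minimality forbids a private point. So $j=1$, $\Lambda_3=M_3$, and there are six lines. Each of the two points of $\overline\Lambda$ outside $\pi N$ lies on exactly two of these lines, which are exchanged by the reflection fixing that point. This gives two distinct reflections $s'$ with
$$\Lambda_2\cup s'\Lambda_2=M_2\cup s'M_2.$$
Suppose that $\Lambda_2\neq M_2$. If $M_2=s'\Lambda_2$ for both reflections, then $\Lambda_2$ is $\omega$--stable. It is then equal to some $2^k\Z_2[\omega]$, and so to $M_2$. Hence Lemma \ref{two} applies to at least one of the reflections. It follows that the smallest affine lattice containing $\Lambda_2\cup M_2$ is stable under both, and that one of them has no fixed point in it. But it is $\omega$--stable, so it contains $0$, a contradiction.
\end{proof}

\subsection{Study at the prime 2}
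We are reduced to the case where $\Lambda_p=M_p$ is $K$--stable for every odd $p$. It suffices, by induction, to reach \eqref{KL} with a group of order $\leq2$.

Put $O=\Z_2[\omega]$ and $U=K\Lambda_2$. Scale so that $U\subseteq O$ and $U\not\subseteq2O$. Each \emph{shell} $2^vO^\times$ consists of three \emph{sectors} $2^v\omega^k(1+2O)$. Let $H=K\cap\langle s\rangle$, which is the stabilizer of the sectors with $k=0$. By (b), we may replace $O$ by a sublattice of index two. So each of $\Lambda_2$, $M_2$ is a strip in $O$ or lies in a sector. If both lie in sectors, Lemma \ref{restrict} applies after conjugation. We may therefore assume that $\Lambda_2$ is a strip of level $i$. We conjugate the strips so that their direction modulo $2$ is that of $1$.

\subsubsection{When $U\subseteq O^\times$}\label{units}
There are units $\alpha,\beta\in\Z_2^\times$ with
$$\Lambda_2=\{x\omega+y\omega^2:x/\alpha+y/\beta\equiv1\bmod2^i\}.$$

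Let $K={\bf D}_3$, so that $s$ exchanges $x$ and $y$. We have $U\cap\Q_2=\{\alpha,\beta\}+2^i\Z_2$. If this set is a single class $\alpha+2^k\Z_2$, then $k\in\{i-1,i\}$ and $H\Lambda_2$ is the strip $x+y\equiv\alpha\bmod2^k$. If not, the set determines $i$ and $\{\alpha,\beta\}$ modulo $2^i$. In both cases $U$ determines $H\Lambda_2$. So $H\Lambda_2=HM_2$ if $M_2$ is a strip. If instead $M_2\subseteq1+2O$, then $U\cap\Q_2=M_2\cap\Q_2$ is a single class. By (a), $\Lambda_2$ is linked with $H\Lambda_2$, and then with the half of $H\Lambda_2$ lying in one sector. Lemma \ref{restrict} now applies.

Let $K={\bf C}_3$. In each sector, $U$ is the union of two pieces, and it fills a proportion $2u-u^2$ with $u=2^{1-i}$. If $M_2$ lies in a sector, this proportion is a power of $2$. Then $i=1$, and (b) links $\Lambda$ with $M$. If $M_2$ is a strip, it has level $i$ too, and we claim that $M_2=\Lambda_2$. This is clear for $i=1$. In general, the half of $\Lambda_2$ in a given sector is covered by $M_2$ and by one far conjugate, which covers a proportion $u$ of it. For $i\geq3$, this forces the half to lie in $M_2$. For $i=2$, the same holds because the corresponding half of $M_2$ is parallel to it.

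\subsubsection{When $U\not\subseteq O^\times$}
Now $\Lambda_2$ and $M_2$ are both strips, and we prove $H\Lambda_2=HM_2$ shell by shell.

If $0\notin U$, let $2^wO^\times$ be the last shell that $U$ meets. In each earlier shell, both strips lie in the sector stabilized by $H$, so the equality holds there. In the last shell, they are $2^w$ times strips of the kind treated in \S\ref{units}, and the equality holds again.

If $0\in U$, then $\Lambda_2$ contains $2^iO$, and for $v<i$ it meets $2^vO^\times$ inside $2^v(1+2O)$. This sector contains a fixed point of $s$, so it is not the union of a smaller affine lattice and its image under $s$. Hence $U\supseteq2^vO^\times$ if and only if $v\geq i-1$. So $M_2$ also has level $i$, and the equality holds in every shell.

This ends the proof of Theorem \ref{list}.

\end{document}
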